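# The two-decoder Heegard–Berger bound is not tight, and a product theorem for when it is

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved that the Heegard–Berger bound equals the rate-distortion function for a product of two independent degraded sources with componentwise distortions. We extend this in two directions. A degraded source is additive with an arbitrary second source, and the bound is tight for a class of products whose factors need not be degraded. We then show that the bound is not tight in general, answering a question that goes back to Heegard and Berger's 1985 paper. The counterexample has twelve source letters and can be checked by hand. It shows that Watanabe's theorem fails if one distortion measure couples the components, or if the components are slightly dependent. Finally, we prove that the worst-case ratio of the bound to the optimal rate lies between $4/3$ and $13/7$.

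## 1. The problem and previous results

All alphabets are finite, $\log$ is to base 2, and $h$ is the binary entropy function.

A *problem* $\mathsf P$ consists of a random triple $(X,Y,Z)$ and finitely many constraints of the forms $\mathbb E\,d(X,A)\le D$ for decoder 1 and $\mathbb E\,d(X,B)\le D$ for decoder 2. We assume that the constraints can be met by decoders that know $X$.

An encoder observes the i.i.d. sequence $X^n$ and sends one message $M$. Decoder 1 computes $A^n$ from $(M,Y^n)$, and decoder 2 computes $B^n$ from $(M,Z^n)$. The rate-distortion function $R=R(\mathsf P)$ is the least number such that, for every $\epsilon>0$, some code of rate at most $R+\epsilon$ meets all the time-averaged constraints to within $\epsilon$.

Say that a variable is *generated from $X$* if it is conditionally independent of $(Y,Z)$ given $X$. A triple $(W,U,V)$ generated from $X$ is *feasible* if some functions $A(W,U,Y)$ and $B(W,V,Z)$ meet the constraints. Its cost is the vector
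$$
c(W,U,V)=\big(I(W;X|Y),\,I(W;X|Z)\big)+\big[I(U;X|W,Y)+I(V;X|W,Z)\big](1,1).
$$
Let $\mathcal H(\mathsf P)$ be the set of pairs that dominate the cost of some feasible triple. Heegard and Berger [1] proved
$$
R\le R_{\rm HB}:=\min_{(r_1,r_2)\in\mathcal H(\mathsf P)}\max(r_1,r_2). \tag{1}
$$

A problem is *degraded* if $X-Y-Z$ or $X-Z-Y$ is a Markov chain. The *product* of several problems has independent component triples and keeps the constraints of each component. Equality in (1) is known in these cases:

- degraded problems [1] (see also Kaspi [2]);
- products of two degraded problems, in the same or opposite orders (Watanabe [3, Theorem 7]);
- lossless reproduction of $X$ at both decoders (Sgarro [4]);
- some complementary delivery problems (Timo, Grant and Kramer [5]);
- some conditionally less noisy problems (Timo, Oechtering and Wigger [6]);
- a lossless demand common to both decoders, plus a lossy demand at one of them (Benammar and Zaidi [7]).

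Unal and Wagner [8] gave general lower bounds and solved several vector Gaussian cases. Sun and Jafar [9] solved the case of linear demands and side information over a finite field.

Whether (1) is always tight is stated as an open problem in [3] and [6], and I know of no earlier resolution. Watanabe also left open joint distortion measures for his sources [3, Remarks 1 and 11] and dependent components [3, Section V]. The analogous questions for Marton's region and the Zhang–Berger region were recently answered negatively [10, 11]. Those results are not used here.

## 2. New results

For $M$ generated from $X^n$, put $c(M)=(I(M;X^n|Y^n),\,I(M;X^n|Z^n))$. Let $\mathcal R(\mathsf P)$ be the set of pairs $r$ with the following property: for every $\epsilon>0$ there are $n$, such an $M$ with $c(M)/n\le r+(\epsilon,\epsilon)$, and decoders that meet the constraints to within $\epsilon$. Lemma 1 below shows that $R=\min_{r\in\mathcal R}\max(r_1,r_2)$.

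A problem is *one-sided* if one of its decoders has no constraint. Its side information may be arbitrary.

Suppose both decoders must reproduce a function $C$ of $X$ with zero Hamming distortion. Let $\mathsf P|C$ be the problem obtained by deleting these two constraints and adding $C$ to the side information of both decoders. Call $\mathsf P$ *basic* if it is degraded or one-sided, or if some such $\mathsf P|C$ is.

**Theorem 1 (products).**

(a) If $\mathsf P'$ is degraded and $\mathsf P$ is arbitrary, then
$$\mathcal R(\mathsf P'\times\mathsf P)=\mathcal H(\mathsf P')+\mathcal R(\mathsf P).$$

(b) If $\mathsf P_1,\dots,\mathsf P_k$ are basic, their product satisfies $\mathcal R=\mathcal H=\sum_j\mathcal H(\mathsf P_j)$. Hence
$$
R=R_{\rm HB}=\min_{r^{(j)}\in\mathcal H(\mathsf P_j)}\max\Big(\sum_j r^{(j)}_1,\ \sum_j r^{(j)}_2\Big).
$$

Watanabe's theorem is the case of two degraded factors. The problems of [4] and [7] listed above are single basic factors. Part (b) also solves, for example, the problem in which each decoder wants one of two independent sources and has arbitrary componentwise side information about both.

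**Theorem 2 (counterexample).** Fix $0\le\theta<1/25$. Let $Y$, $Z$ and $E=(E_1,E_2)$ be independent, where $Y$ and $Z$ are fair bits and
$$
\Pr[E=00]=\tfrac35+\theta,\qquad \Pr[E=01]=\Pr[E=10]=\tfrac15-\theta,\qquad \Pr[E=11]=\theta .
$$
Let $X=(Y,Z,E)$. Decoder 1 must reproduce $A=Z\oplus E_1$ and decoder 2 must reproduce $B=Y\oplus E_2$, both with zero Hamming distortion. Then
$$
R_{\rm HB}=1+h(1/5),\qquad R\le R_{\rm HB}-\tfrac12 I(E_1;E_2)<R_{\rm HB}.
$$
For $\theta=0$ the source has twelve letters, $R_{\rm HB}>1.721$ and $R<1.686$.

The example fits Watanabe's setting in two ways. In both, $Y$ is decoder 1's side information on the first component, $Z$ is decoder 2's side information on the second, and there is no other side information. The components are therefore degraded in opposite orders.

- Take the components $(Y,E)$ and $Z$. They are independent, and only decoder 1's distortion measure involves both. So **one joint distortion measure destroys tightness**.
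- Take the components $(Y,B)$ and $(Z,A)$. Both distortion measures are now componentwise. The mutual information between the components is $I(E_1;E_2)$, which tends to $0$ as $\theta\to1/25$. So **arbitrarily weak dependence destroys tightness**.

Sending two separate Wyner–Ziv messages shows that $R_{\rm HB}\le 2R$. The last theorem improves this and shows that a constant-factor loss does occur.

**Theorem 3 (size of the gap).**

(a) For every large $N$ there is a problem with
$$R_{\rm HB}\ge 2\log N-O(\log\log N),\qquad R\le\tfrac32\log N+o(1).$$
Its source is a product of two independent components degraded in opposite orders, and its distortion measures are joint.

(b) Every problem satisfies $R_{\rm HB}\le\frac{13}{7}R$.

Consequently $4/3\le\sup R_{\rm HB}/R\le 13/7$, where the supremum is over problems with $R>0$.

## 3. Preliminaries

We use three standard facts about $\mathcal H$.

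- Costs and distortions depend only on the laws of $(X,W,U)$ and $(X,W,V)$. We may therefore take $U$ and $V$ conditionally independent given $(X,W)$.
- Costs and distortions can be averaged by putting a time-sharing variable into $W$.
- The support lemma bounds the auxiliary alphabets (see [3, 6]).

It follows that the set of pairs (point of $\mathcal H$, distortion targets) is closed and convex. This justifies the limits $\epsilon\to0$ below. It also shows that the gap in Theorem 2 persists at small positive distortions.

**Lemma 1.**

(a) $R=\min_{r\in\mathcal R}\max(r_1,r_2)$.

(b) $\mathcal H\subseteq\mathcal R$.

(c) $\mathcal R(\mathsf P)+\mathcal R(\mathsf P')\subseteq\mathcal R(\mathsf P\times\mathsf P')$, and the same holds for $\mathcal H$.

*Proof.* (a) The message of a code has $c(M)\le(H(M),H(M))$, so $(R,R)\in\mathcal R$. Conversely, apply (1) to the source $X^n$ with $W=M$ and with $U,V$ constant.

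(b) Given a feasible triple, generate $W^n$ memorylessly from $X^n$. Apply the Wyner–Ziv theorem [12] to the source $(X,W)$ with side information $(Y,W)$. It gives a message $M_1$ of rate $I(U;X|W,Y)+\epsilon$ that serves decoder 1. Obtain $M_2$ for decoder 2 in the same way, and take $M=(W^n,M_1,M_2)$.

(c) Describe the two components independently, using a common blocklength in the case of $\mathcal R$. ∎

## 4. Proof of Theorem 1

Let $(X_{\rm I},Y_{\rm I},Z_{\rm I})$ and $(X_{\rm II},Y_{\rm II},Z_{\rm II})$ be independent triples, and let $M$ be generated from $(X_{\rm I},X_{\rm II})$. Write $[YZ]=H(M|Y_{\rm I},Z_{\rm II})$, $[XY]=H(M|X_{\rm I},Y_{\rm II})$, and so on. In these entropies, conditioning on the $X$ of a block makes its $Y$ and $Z$ redundant. Thus
$$
c(M)=\big([YY]-[XX],\ [ZZ]-[XX]\big). \tag{2}
$$

### Step 1: removing a degraded letter

Suppose $X_{\rm I}-Y_{\rm I}-Z_{\rm I}$. Then conditioning on $Y_{\rm I}$ also makes $Z_{\rm I}$ redundant. Define
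$$
W=(M,Z_{\rm II}),\qquad U=(X_{\rm II},Y_{\rm II}),\qquad V=\text{const},\qquad M'=(M,Y_{\rm I},Z_{\rm I}).
$$
The triple $(W,U,V)$ is generated from $X_{\rm I}$, and $M'$ is generated from $X_{\rm II}$.

Decoder 1's data $(M,Y_{\rm I},Y_{\rm II})$ is determined by $(W,U,Y_{\rm I})$, and also by $(M',Y_{\rm II})$. Decoder 2's data is determined by $(W,Z_{\rm I})$, and also by $(M',Z_{\rm II})$. So all reconstructions are preserved.

By independence of the blocks,
$$
\begin{aligned}
I(W;X_{\rm I}|Y_{\rm I})&=[YZ]-[XZ],\\
I(W;X_{\rm I}|Z_{\rm I})&=[ZZ]-[XZ],\\
I(W,U;X_{\rm I}|Y_{\rm I})&=[YX]-[XX].
\end{aligned}
$$
The costs for blocks I and II are therefore
$$
\begin{aligned}
c(W,U,V)&=\big([YX]-[XX],\ [YX]-[XX]+[ZZ]-[YZ]\big),\\
c(M')&=\big([YY]-[YX],\ [YZ]-[YX]\big).
\end{aligned}
$$
By (2),
$$
c(M)=c(W,U,V)+c(M'). \tag{3}
$$
The case $X_{\rm I}-Z_{\rm I}-Y_{\rm I}$ is symmetric.

To prove (a), take a blocklength-$n$ description $M$ for $\mathsf P'\times\mathsf P$. Apply (3) $n$ times, each time with block I a single letter of $\mathsf P'$ and block II everything not yet removed. This writes $c(M)/n$ as an average of $n$ single-letter costs for $\mathsf P'$, plus the normalized cost of a blocklength-$n$ description for $\mathsf P$. The distortions are unchanged.

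Both summands are nonnegative and bounded. Letting $\epsilon\to0$ along a subsequence on which they converge gives the inclusion $\subseteq$ in (a). The reverse inclusion follows from Lemma 1(b),(c).

### Step 2: products of one-sided problems

Take a description $M$ for such a product. List all letters of all factors as independent triples $(X_i,Y_i,Z_i)$, $1\le i\le m$. Order them so that only decoder 1 has constraints for $i\le l$ (block I), and only decoder 2 has constraints for $i>l$ (block II). Put $W_i=(M,Z^{i-1},Y_{i+1}^m)$ and
$$
\begin{aligned}
U_i&=(X^{i-1},Y^{i-1}), & V_i&=\text{const} && (i\le l),\\
U_i&=\text{const}, & V_i&=(X_{i+1}^m,Z_{i+1}^m) && (i>l).
\end{aligned}
$$
Each triple is generated from $X_i$ and preserves the reconstruction of the constrained decoder. Let $c_i$ be its cost.

The second coordinate of $c_i$ minus the first equals
$$
H(M|Z^{i},Y_{i+1}^m)-H(M|Z^{i-1},Y_{i}^m).
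$$
These differences telescope, as in the Csiszár–Körner sum identity. Their sum is $[ZY]-[YY]$ over block I and $[ZZ]-[ZY]$ over block II.

For $i\le l$, the first coordinate of $c_i$ is $H(M|X^{i-1},Y_i^m)-H(M|X^i,Y_{i+1}^m)$. These terms sum to $[YY]-[XY]$.

For $i>l$, the second coordinate is $H(M|Z^i,X_{i+1}^m)-H(M|Z^{i-1},X_i^m)$. These terms sum to $[ZZ]-[ZX]$.

Combining the four sums gives
$$
\sum_i c_i=\big([YY]-\Gamma,\ [ZZ]-\Gamma\big),\qquad \Gamma=[XY]+[ZX]-[ZY].
$$
By independence of the blocks,
$$
[XY]-[XX]=I(M,X_{\rm I},Z_{\rm I};X_{\rm II}|Y_{\rm II})\ge I(M,Z_{\rm I};X_{\rm II}|Y_{\rm II})=[ZY]-[ZX].
$$
So $\Gamma\ge[XX]$, and (2) gives $\sum_ic_i\le c(M)$. Averaging over the letters of each factor shows that $\mathcal R(\prod\mathsf P_j)\subseteq\sum\mathcal H(\mathsf P_j)$ for one-sided factors. By (a), this remains true when degraded factors are added.

### Step 3: common lossless demands

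Let $C_j$ be the common demand in the definition of the basic problem $\mathsf P_j$, taken to be constant if none is needed. Put $C=(C_1,\dots,C_k)$ and $v_j=(H(C_j|Y_j),H(C_j|Z_j))$, where $Y_j,Z_j$ now denote the side information of $\mathsf P_j$.

For the product source,
$$
I(M;X^n|Y^n)=I(M;C^n|Y^n)+I(M;X^n|Y^n,C^n).
$$
By Fano's inequality, the first term on the right is at least $n(H(C|Y)-\delta)$, where $\delta\to0$ as $\epsilon\to0$. The same holds with $Z$ in place of $Y$. Together with Step 2, this gives
$$
\mathcal R\Big(\prod_j\mathsf P_j\Big)\subseteq\sum_jv_j+\mathcal R\Big(\prod_j(\mathsf P_j|C_j)\Big)\subseteq\sum_j\big(v_j+\mathcal H(\mathsf P_j|C_j)\big).
$$
Replacing $W$ by $(W,C_j)$ shows that $v_j+\mathcal H(\mathsf P_j|C_j)\subseteq\mathcal H(\mathsf P_j)$. Finally, Lemma 1 gives $\sum\mathcal H(\mathsf P_j)\subseteq\mathcal H(\prod\mathsf P_j)\subseteq\mathcal R(\prod\mathsf P_j)$. This proves (b). ∎

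## 5. Two tools for separating $R$ from $R_{\rm HB}$

The first tool bounds $R_{\rm HB}$ from below by the operator norms $\|\cdot\|$ of finitely many matrices. It treats the decoders as the players of a two-prover game. This viewpoint is related to that of Dinur and Steurer [13].

**Lemma 2.** Suppose that $Y$ and $Z$ are functions of $X$, and that the constraints are $\mathbb E\,d_1(X,A)=\mathbb E\,d_2(X,B)=0$ with $d_1,d_2\ge0$. Let $\omega$ be a positive function of $x$. For maps $f:y\mapsto a$ and $g:z\mapsto b$, define the matrix
$$
T_{f,g}(y,z)=\frac{1}{\sqrt{p(y)p(z)}}\sum_{x:\,Y(x)=y,\ Z(x)=z}p(x)\,\omega(x)\,\mathbf 1\{d_1(x,f(y))=d_2(x,g(z))=0\}.
$$
Then
$$R_{\rm HB}\ge\mathbb E\log\omega(X)-\log\max_{f,g}\|T_{f,g}\|.$$

*Proof.* Take a feasible triple with $U,V$ conditionally independent given $(X,W)$. The reconstructions $A,B$ are then also conditionally independent given $(X,W)$. By data processing, the larger coordinate of the cost is at least
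$$
J=\tfrac12I(W;X|Y)+\tfrac12I(W;X|Z)+I(A;X|W,Y)+I(B;X|W,Z).
$$
We have $J=\mathbb E\log\Lambda$, where, with $y=Y(x)$ and $z=Z(x)$,
$$
\Lambda=\frac{p(x|w)}{p(x)}\sqrt{\frac{p(y)p(z)}{p(y|w)p(z|w)}}\ \frac{p(a|x,w)\,p(b|x,w)}{p(a|y,w)\,p(b|z,w)}.
$$
Jensen's inequality gives $\mathbb E\log\omega-J\le\log\mathbb E[\omega/\Lambda]$.

The joint law is $p(w)p(x|w)p(a|x,w)p(b|x,w)$, and it is supported where both distortions vanish. Hence
$$
\mathbb E\frac{\omega}{\Lambda}\le\sum_wp(w)\sum_{\substack{x,a,b\\ d_1(x,a)=d_2(x,b)=0}}\frac{p(x)\omega(x)}{\sqrt{p(y)p(z)}}\sqrt{p(y|w)p(z|w)}\;p(a|y,w)\,p(b|z,w).
$$
Fix $w$, and draw the values $f(y)\sim p(\cdot|y,w)$ and $g(z)\sim p(\cdot|z,w)$ independently, choosing undefined conditional laws arbitrarily. The inner sum is then the expectation of $u^{\mathsf T}T_{f,g}v$, where $u_y=\sqrt{p(y|w)}$ and $v_z=\sqrt{p(z|w)}$. These are unit vectors, so the inner sum is at most $\max\|T_{f,g}\|$. ∎

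The second tool is the coding idea: the encoder describes a pairing of the time indices. Each decoder then uses its side information at one index to answer at the other. Using one round's question to answer another is familiar from counterexamples in parallel repetition [14]. The proof is a form of Ahlswede's covering argument [15].

**Lemma 3.** Let $S_1,\dots,S_{2n}$ be i.i.d., and let $\tau$ be a bijection of their alphabet that preserves their law. There is a permutation $\pi$ of $\{1,\dots,n\}$, chosen as a function of $S^{2n}$, such that $H(\pi)\le nH(S)+o(n)$ and the expected number of $i$ with $S_{n+\pi(i)}\ne\tau(S_i)$ is $o(n)$.

*Proof.* Let $\mathcal T$ be a length-$n$ type class whose type tends to the law of $S$. Change $(\tau(S_i))_{i\le n}$ and $(S_{n+i})_{i\le n}$ into sequences $u,v\in\mathcal T$ using as few changes as possible. By the law of large numbers, the expected number of changes is $o(n)$.

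For fixed $u,v\in\mathcal T$, a uniformly random permutation satisfies $v_{\pi(i)}=u_i$ for all $i$ with probability $1/|\mathcal T|$. So a list of $m$ independent permutations fails for some pair $(u,v)$ with probability at most $|\mathcal T|^2e^{-m/|\mathcal T|}$. This is less than 1 for $m=\lfloor 2|\mathcal T|\ln|\mathcal T|\rfloor+1$. Fix a list that works for all pairs, and choose $\pi$ from it. Then $H(\pi)\le\log m\le nH(S)+o(n)$. ∎

The pairing thus costs $\frac12H(S)$ per source letter.

In both applications the encoder knows $Y$ and $Z$, so it can correct the decoders' errors. At each index it appends either a blank or a pair of correct outputs. If the expected fraction of non-blanks is $\eta$ and there are $q$ possible output pairs, this adds entropy at most
$$
h(\eta)+\eta\log q \tag{4}
$$
per letter. By Lemma 1(a), $R$ is at most the entropy per letter of the whole message.

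## 6. Proof of Theorem 2

**The value of $R_{\rm HB}$.** Each of $E_1,E_2$ equals 1 with probability $1/5$. Take $W=(A,B)$ and $U,V$ constant. Both coordinates of the cost equal $H(A,B|Y)=H(A,B|Z)=1+h(1/5)$. So $R_{\rm HB}\le1+h(1/5)$.

For the reverse inequality, apply Lemma 2 with $\omega=2/\sqrt{p(e_1)p(e_2)}$. Then $\mathbb E\log\omega=1+h(1/5)$, and
$$
T_{f,g}(y,z)=t\big(f(y)\oplus z,\ g(z)\oplus y\big),\qquad t(e_1,e_2)=\frac{p(e_1,e_2)}{\sqrt{p(e_1)p(e_2)}}.
$$
We must show that $\|T_{f,g}\|\le1$. The matrix is affine in $\theta$ and the norm is convex, so it suffices to check the two endpoints:

| $\theta$ | $t(00)$ | $t(01)=t(10)$ | $t(11)$ |
|---|---|---|---|
| $0$ | $3/4$ | $1/2$ | $0$ |
| $1/25$ | $4/5$ | $2/5$ | $1/5$ |

*Case 1: neither $f$ nor $g$ is constant.* The argument of $t$ is $(f(0)\oplus y\oplus z,\ g(0)\oplus y\oplus z)$. All row and column sums therefore equal $t(00)+t(11)$, or all equal $t(01)+t(10)$. Both numbers are at most 1 at both endpoints. The entries are nonnegative, so the norm is at most 1.

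*Case 2: $f$ or $g$ is constant.* The map $(y,z)\mapsto(f(y)\oplus z,\ g(z)\oplus y)$ is a bijection, so the entries are the four values of $t$ in some order.

At $\theta=1/25$ their squares sum to 1, so the norm is at most 1.

At $\theta=0$, up to transposition and permutation of rows and columns, the matrix is
$$
\frac14\begin{pmatrix}3&2\\2&0\end{pmatrix}\qquad\text{or}\qquad\frac14\begin{pmatrix}3&2\\0&2\end{pmatrix}.
$$
The first is symmetric with eigenvalues $1$ and $-1/4$. The second has squared norm $(17+\sqrt{145})/32<1$.

Hence $R_{\rm HB}=1+h(1/5)$.

**A better code.** Apply Lemma 3 with $S=E$ and $\tau(e_1,e_2)=(e_2,e_1)$, and send $\pi$. Apart from an expected $o(n)$ exceptions, each pair of indices $(i,j)=(i,n+\pi(i))$ satisfies $E_{1,i}=E_{2,j}$ and $E_{1,j}=E_{2,i}$. For such a pair,
$$
A_i\oplus Y_j=Z_i\oplus E_{1,i}\oplus Y_j=Z_i\oplus B_j,\qquad
A_j\oplus Y_i=Z_j\oplus E_{1,j}\oplus Y_i=Z_j\oplus B_i .
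$$
For every pair, the encoder sends the two bits $A_i\oplus Y_j$ and $A_j\oplus Y_i$. Decoder 1 recovers $A_i,A_j$ using $Y_j,Y_i$. By the identities above, decoder 2 recovers $B_j,B_i$ from the same two bits using $Z_i,Z_j$.

By (4), correcting the exceptional pairs costs $o(1)$ per letter. Therefore
$$
R\le1+\tfrac12H(E_1,E_2)=1+h(1/5)-\tfrac12I(E_1;E_2).
$$
For $\theta<1/25$ the bits $E_1,E_2$ are dependent, so $R<R_{\rm HB}$. For $\theta=0$,
$$
R_{\rm HB}=\log5-\tfrac35=1.7219\ldots,\qquad R\le1+\tfrac12\log5-\tfrac3{10}\log3=1.6854\ldots\qquad∎
$$

## 7. Proof of Theorem 3(a)

In this construction, each decoder knows one set containing a hidden point and must name a second such set. Pairing time indices that have the same hidden point serves both decoders at once.

### The set system

Put $L=N^5$, $\Delta=2N^4$ and $\kappa=4\ln L$. Let $\Omega$ be a set of size $N^3$, and let $\mathcal Y,\mathcal Z$ be disjoint index sets of size $L$. For a function $\mu$ on $\Omega$, write $\mu(Q)=\sum_{s\in Q}\mu(s)$.

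**Lemma 4.** For large $N$ there are sets $\Omega_u\subseteq\Omega$, indexed by $u\in\mathcal Y\cup\mathcal Z$, with the following properties.

1. $N/2\le|\Omega_y\cap\Omega_z|\le2N$ for all $y\in\mathcal Y$ and $z\in\mathcal Z$.
2. Every point lies in between $\Delta/4$ and $\Delta$ of the sets $\Omega_y$, and likewise for the sets $\Omega_z$.
3. $|\Omega_u\cap\Omega_v\cap\Omega_w|\le\kappa$ for all distinct $u,v,w$.
4. For every $\mu:\Omega\to\{0,1/\Delta,\dots,1\}$, all but at most $4N^3$ indices $u$ satisfy
$$
\mu(\Omega_u\cap\Omega_v)\le 2\mu(\Omega_v)/N+\kappa\quad\text{for every }v\ne u. \tag{5}
$$

*Proof.* Put each point into each set independently with probability $1/N$. We show that each property holds with probability tending to 1.

The counts in properties 1 and 2 are binomial with means $N$ and $N^4$. Chernoff's bound and a union bound over polynomially many events suffice.

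The count in property 3 is binomial with mean 1. It exceeds $\kappa$ with probability at most $e^{e-1-\kappa}=O(L^{-4})$, and there are at most $8L^3$ triples.

For property 4, fix $\mu$ and $u\ne v$. Since $e^x-1\le2x$ on $[0,1]$,
$$
\mathbb E\big[e^{\mu(\Omega_u\cap\Omega_v)}\,\big|\,\Omega_v\big]\le e^{2\mu(\Omega_v)/N}.
$$
So, conditionally on $\Omega_v$, the inequality in (5) fails with probability at most $e^{-\kappa}=L^{-4}$.

Suppose that for some $\mu$, more than $4N^3$ indices $u$ violate (5), each with a witness $v(u)\ne u$. Under a uniformly random red-blue colouring of the indices, each such $u$ is red with a blue witness with probability $1/4$. Hence there is a set $Q$ of exactly $N^3$ violating indices whose witnesses all lie outside $Q$.

Now fix $\mu$, $Q$ and the witnesses, and condition on all sets indexed outside $Q$. The $N^3$ violations are then independent events. A union bound shows that property 4 fails with probability at most
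$$
\big[(\Delta+1)\,(2L)^2\,L^{-4}\big]^{N^3}\to0 .\qquad∎
$$

### The problem

Let $Y,Z,K$ be independent and uniform on $\mathcal Y$, $\mathcal Z$ and $\{1,\dots,(2N)!\}$ respectively, and put $X=(Y,Z,K)$. The components $Y$ and $(Z,K)$ are independent and degraded in opposite orders.

By property 1, there is a function $S=S(Y,Z,K)$ that is uniform on $\Omega_Y\cap\Omega_Z$ given $(Y,Z)$. The demands are as follows.

- Decoder 1 must output some $a\in\mathcal Y\setminus\{Y\}$ with $S\in\Omega_a$.
- Decoder 2 must output some $b\in\mathcal Z\setminus\{Z\}$ with $S\in\Omega_b$.

Each distortion measure is the indicator of failure, and both targets are zero. Correct outputs exist by property 2.

### Upper bound on $R$

Apply Lemma 3 to $S$ with $\tau$ the identity. This costs at most $\frac12\log|\Omega|=\frac32\log N$ per letter in the limit $n\to\infty$. At each index, each decoder outputs its side information at the paired index. For a pair with $S_i=S_j$, all outputs are correct unless $Y_i=Y_j$ or $Z_i=Z_j$.

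For $s\in\Omega_y$ we have
$$
p(y,s)=L^{-2}\sum_{z:\,s\in\Omega_z}|\Omega_y\cap\Omega_z|^{-1}.
$$
For fixed $s$, these numbers differ by a factor of at most 4, by property 1. There are at least $N^4/2$ of them, by property 2. So $p(y|s)\le8N^{-4}$, and similarly $p(z|s)\le8N^{-4}$.

The pairing depends only on $S^{2n}$, and the source letters are conditionally independent given $S^{2n}$. Hence, as $n\to\infty$, the expected fraction of indices needing correction is at most $\eta=16N^{-4}$. By (4),
$$
R\le\tfrac32\log N+h(\eta)+2\eta\log L=\tfrac32\log N+o(1).
$$

### Lower bound on $R_{\rm HB}$

Apply Lemma 2 with $\omega=1$, and fix $f$ and $g$. Put $\ell_y=\Omega_y\cap\Omega_{f(y)}$ if $f(y)\ne y$, and $\ell_y=\emptyset$ otherwise. Define $\ell_z$ from $g$ in the same way. With $G(y,z)=|\ell_y\cap\ell_z|$, property 1 gives
$$
0\le T_{f,g}(y,z)=\frac{G(y,z)}{L\,|\Omega_y\cap\Omega_z|}\le\frac{2G(y,z)}{N^6}. \tag{6}
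$$

Let $\mu(s)=|\{y:s\in\ell_y\}|/\Delta$. By property 2, this function is allowed in property 4. By property 3, every $v\in\mathcal Z$ satisfies
$$
\mu(\Omega_v)=\Delta^{-1}\sum_y|\ell_y\cap\Omega_v|\le L\kappa/\Delta=\kappa N/2.
$$
Applying (5) with $u=z$ and $v=g(z)$ gives $\mu(\ell_z)\le2\kappa$ for all but at most $4N^3$ values of $z$. For these $z$, the column sum of $G$ is
$$
\sum_yG(y,z)=\Delta\,\mu(\ell_z)\le4\kappa N^4 .
$$
By symmetry, the same bound holds for all but at most $4N^3$ row sums.

By Schur's test, the submatrix of $G$ on the non-exceptional rows and columns has norm at most $4\kappa N^4$. The rest of $G$ has at most $8N^3L$ entries, each at most $\kappa$ by property 3. Its Frobenius norm is therefore at most $\sqrt8\,\kappa N^4$.

So $\|G\|\le8\kappa N^4$, and (6) gives $\|T_{f,g}\|\le16\kappa/N^2$. By Lemma 2,
$$
R_{\rm HB}\ge2\log N-\log(320\ln N).\qquad∎
$$

## 8. Proof of Theorem 3(b)

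Take a code of rate $\rho$, with message $M$, that meets the constraints to within $\epsilon$. We build single-letter triples with the same distortions. The interpolation is modelled on the area theorem for EXIT functions [16].

Fix $s,t\ge0$ with $s+t\le1$. Independently at each index $i$, reveal

- $Y_i$ with probability $s$,
- $Z_i$ with probability $t$,
- the full triple $(X_i,Y_i,Z_i)$ otherwise.

Let $O_i$ record both the choice and the revealed value. Define
$$
F(s,t)=\tfrac1nH(M|O^n),\qquad \varphi_1(s)=F(s,0),\qquad \varphi_2(t)=F(0,t).
$$
Then $F$ is a polynomial with $0\le F\le\rho$ and $F(0,0)=0$. Put $W_i=(M,O_{\ne i})$. Differentiating one index at a time gives
$$
\partial_sF=\tfrac1n\sum_iI(W_i;X_i|Y_i)\ge0,\qquad \partial_tF=\tfrac1n\sum_iI(W_i;X_i|Z_i)\ge0. \tag{7}
$$

Let $a_j=\varphi_j'(1)$ and $a=\min(a_1,a_2)$. Thus $a_1=\frac1n\sum_iI(M,Y_{\ne i};X_i|Y_i)$. When $t=0$, $W_i$ determines $(M,Y_{\ne i})$, so $\varphi_1'\ge a_1$ on $[0,1]$. Similarly $\varphi_2'\ge a_2$. It follows that
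$$
a_j\le\rho,\qquad \varphi_j(t)\le\rho-(1-t)a\qquad(j=1,2). \tag{8}
$$

**First construction.** Take $W$ constant, $U=(M,Y_{\ne i})$ and $V=(M,Z_{\ne i})$, and average over $i$. At the relaxed targets, this gives
$$
R_{\rm HB}\le a_1+a_2\le\rho+a. \tag{9}
$$

**Second construction.** Take $W_i$ as above. Let $U_i$ consist of the full triples at the indices $j\ne i$ where only $Z_j$ was revealed. Let $V_i$ consist of the full triples at the indices $j\ne i$ where only $Y_j$ was revealed.

The triple $(W_i,U_i,V_i)$ is generated from $X_i$. Moreover $(W_i,U_i,Y_i)$ determines $(M,Y^n)$, and $(W_i,V_i,Z_i)$ determines $(M,Z^n)$. So the reconstructions are preserved.

The pair $(W_i,U_i)$ reveals, at each other index, $Y_j$ alone with probability $s$ and the full triple otherwise. By (7), the average of $I(W_i,U_i;X_i|Y_i)$ over $i$ is therefore $\varphi_1'(s)$. Likewise the average of $I(W_i,V_i;X_i|Z_i)$ is $\varphi_2'(t)$. Hence the second coordinate of the average cost is
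$$
\varphi_1'(s)+\varphi_2'(t)-\partial_sF(s,t).
$$

Now average also over $(s,t)$ uniform on $[0,\frac12]^2$. The second coordinate becomes
$$
\begin{aligned}
&2\varphi_1(\tfrac12)+2\varphi_2(\tfrac12)-4\int_0^{1/2}\big[F(\tfrac12,t)-\varphi_2(t)\big]\,dt\\
&\qquad\le2\varphi_2(\tfrac12)+4\int_0^{1/2}\varphi_2(t)\,dt\ \le\ 4\rho-\tfrac52a .
\end{aligned}
$$
The first inequality uses $F(\frac12,t)\ge\varphi_1(\frac12)$, which follows from (7). The second uses (8). By symmetry, the first coordinate obeys the same bound. Since $\mathcal H$ is closed and convex,
$$
R_{\rm HB}\le4\rho-\tfrac52a \tag{10}
$$
at the relaxed targets.

Adding $\frac57$ of (9) to $\frac27$ of (10) cancels $a$ and gives $R_{\rm HB}\le\frac{13}7\rho$. Let $\epsilon\to0$ and $\rho\to R$. ∎

## 9. What remains open

We have not determined $R$ exactly for the source of Theorem 2. The Sun–Jafar converse [9], combined with Fano's inequality, gives $R\ge H(A|Y)+H(B|A,Y,Z)=1+H(E_2|E_1)$. At $\theta=0$ this leaves $1.649<R<1.686$. The exact worst-case ratio in $[4/3,\,13/7]$ is also open, as is a computable formula for $R$ in general.
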